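\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Forbidden syzygy sequences]
{Forbidden syzygy sequences in the three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}


\begin{document}

\begin{abstract}
A motion of three bodies spells a sequence in the letters $1,2,3$, by
recording which body is in the middle each time the three line up.
Montgomery asked whether every sequence is spelled by a Newtonian
solution with zero angular momentum and negative energy.
We prove that for equal or nearly equal masses there are finite words
which no such solution contains. One of them is $1^N2^N$, for $N$ large.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\it syzygy} of a collision-free three-body motion is an instant at
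which the bodies are collinear. Its type is the label of the middle body.
Listing the types in temporal order gives the {\it syzygy sequence} of
the motion. A maximal run of one letter is a {\it stutter block}, or
simply a {\it block}. For the Newtonian problem with zero angular momentum
and negative energy, Montgomery \cite[Problem 4]{ACS} asked three questions.
Is every bi-infinite sequence realized by a collision-free solution?
Is every periodic sequence realized by a periodic solution?
Is every finite sequence realized by a solution which begins and ends in
equilateral triple collision? Here we show that there is an obstruction
already at the level of finite words.

\begin{theorem}\label{theo:main}
There are an integer $N$ and a number $\epsilon>0$ with the following
property. Suppose that $|m_i/m_j-1|<\epsilon$ for all $i,j$, and consider a
collision-free solution, on any time interval, with zero angular momentum
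and energy $E\le 0$. Then between any two distinct blocks of length at least
$N$ in its syzygy sequence there is a block of odd length.
In particular the word $1^N2^N$ never occurs.
\end{theorem}

\begin{corollary}\label{cor:main}
For these masses all three questions have a negative answer.
The number of words of length $n$ which occur is $O(\lambda^n)$ for some
$\lambda<3$.
\end{corollary}

The questions grew out of Montgomery's theorem that at zero angular momentum
and negative energy only Lagrange's homothetic solution avoids collinearity
\cite{M1,M3}. For equal masses and the $1/r^2$ potential he determined the
sequences of the bounded solutions, and no letter repeats in them \cite{M2}.
Newtonian solutions do stutter \cite{MMV}, and for equal masses they have
blocks of every sufficiently large length \cite{MM2}.

The closest earlier result is that of Moeckel and Montgomery
\cite[Theorem 2]{MM2}, which builds on \cite{Moe}. For nearly equal masses
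and negative energy, they realize every bi-infinite sequence whose blocks are
sufficiently long and of bounded length, at every sufficiently small
{\it nonzero} angular momentum. They leave the case of zero angular momentum
open. By theorem \ref{theo:main}, once the blocks have length at least $N$,
none of these sequences survives there.

The proof shows that a long block forces a deep fall towards triple
collision, and that the bodies cannot climb back out while all blocks are
even. The constants $N$ and $\epsilon$ come from compactness and are not
explicit. The theorem does not treat masses far from equal, and it does not
exclude any free homotopy class, since stutters cancel in pairs under
homotopy.

The last section gives a second family of forbidden words, each having only
one long block.

\section{Preliminaries.}\label{preliminaries}

We recall coordinates which regularize the binary collisions and blow up the
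triple collision, and then prove a lemma about tight binaries. The
coordinates are due to Lema\^{\i}tre \cite{Le} and McGehee \cite{Mc}. They
were combined by Waldvogel \cite{Wa}, and used by Sim\'o and Sus\'{\i}n
\cite{SS} to study connections between rest points. Our derivation follows
\cite{MM1}.

A three-body solution with zero angular momentum is planar, so we take
$q_1,q_2,q_3\in\mathbb C$, with center of mass $0$. The gravitational
constant is $1$. Scaling all masses by one factor only changes the unit of
time, so we assume $m_i\in[1/2,2]$, and ``equal masses'' means $m_i=1$.

\subsection{Lema\^{\i}tre's sphere.}\label{sphere}
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Put
$$Q_k=q_i-q_j,\quad r_k=|Q_k|,\quad M=m_1+m_2+m_3,\quad
R^2=\frac1M\sum m_im_jr_k^2 .$$
Along a collision-free motion choose continuous square roots $z_k$ of the
$Q_k$, and write $z=\xi+\sqrt{-1}\,\zeta$ with $\xi,\zeta\in\mathbb R^3$.
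Since $\sum z_k^2=0$, the vectors $\xi$ and $\zeta$ are orthogonal and of
equal length. So $\alpha=\xi\times\zeta/|\xi|^2$ lies on the unit sphere, and
$$r_k=|\xi|^2l_k,\qquad l_k=1-\alpha_k^2 .$$
Thus {\it a syzygy of type $k$ is a zero of $\alpha_k$}. The binary
collisions are the six points where two coordinates vanish. Define
$$I=\frac1M\sum m_im_jl_k^2,\qquad
\Omega=\frac{4m_1m_2m_3\,l_1l_2l_3}{MI^2},\qquad
U=\sqrt I\sum\frac{m_im_j}{l_k},$$
and $W=\Omega U$. Both $\Omega$ and $W$ are smooth functions of
$\alpha_1^2,\alpha_2^2,\alpha_3^2$ on the whole sphere, and $W>0$.

By Lagrange's identity, twice the kinetic energy at zero angular momentum is
$$\dot R^2+\frac{m_1m_2m_3}{MR^2}\,|Q_1\dot Q_2-Q_2\dot Q_1|^2 .$$
Now $\dot z$ is a multiple of $z$ plus $\beta\alpha$, where
$|\beta|=|\xi||\dot\alpha|$, and $z\times\alpha=\sqrt{-1}\,z$. Hence
$|Q_1\dot Q_2-Q_2\dot Q_1|=2|z_1z_2z_3\beta|$. The zero angular momentum
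solutions, modulo rotation, are therefore governed by the Lagrangian
$$\tfrac12\dot R^2+\tfrac12R^2\Omega|\dot\alpha|^2+U/R .$$

\subsection{Blow-up.}\label{blowup}
Introduce a new time by $dt=R^{3/2}\Omega\,d\tau$, denote $d/d\tau$ by a
prime, and put
$$v=R^{1/2}\dot R,\qquad \rho=-ER\ge0,\qquad h=\tfrac12v^2+\rho .$$
The energy relation and the equations of motion become
\begin{align}
\tfrac12|\alpha'|^2&=W-h\Omega,\label{energy}\\
\rho'&=\Omega v\rho,\qquad
v'=W-\Omega\bigl(\tfrac12v^2+2\rho\bigr),\label{radial}\\
\alpha''+|\alpha'|^2\alpha&=-\tfrac12\Omega v\alpha'+\nabla W-h\nabla\Omega,
\label{shape}
\end{align}
where $\nabla$ is the gradient on the round sphere. It follows that
\begin{equation}\label{hprime}
h'=\tfrac12v|\alpha'|^2,\qquad\hbox{and}\qquad
v'=\tfrac12|\alpha'|^2\ \hbox{ when }\rho=0 .
\end{equation}
Our phase space is the set of $(\alpha,\alpha',v,\rho)$ with $\rho\ge0$
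which satisfy (\ref{energy}). On it $|\alpha'|$ is bounded, the sets
$\{h\le\hbox{const}\}$ are compact, and $\sqrt h$ is a uniformly Lipschitz
function of $\tau$. So the flow is complete. It depends continuously on the
masses. An {\it orbit} will mean an orbit of this flow. An orbit with
$\rho=0$ represents a solution of zero energy, whose size is recovered from
$R'=\Omega vR$. The equations are invariant under a change of sign of any
$\alpha_k$, and under time reversal, which changes the signs of $\alpha'$
and $v$.

\subsection{Rest points.}\label{restpoints}
If $\alpha$ is constant on a time interval, then $h=U$ and $\nabla U=0$
there, so $\alpha$ is a central configuration. For equal masses these are,
up to signs and permutations, the equilateral shape $(1,1,1)/\sqrt3$, where
$U=3$, and the Euler shape $(0,1,1)/\sqrt2$, where $U=5/\sqrt2>3$.

The rest points of the flow are the central configurations with $\alpha'=0$,
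$\rho=0$ and $v=\pm\sqrt{2U}$. We call them {\it collision} rest points if
$v<0$ and {\it ejection} rest points if $v>0$. By (\ref{hprime}), an orbit
contained in a compact subset of $\{\rho=0\}$ tends to a rest point in each
time direction.

\subsection{The equation for syzygies.}\label{linearEquation}
The $k$th components of $\nabla W$ and $\nabla\Omega$ have the form
$\alpha_kW_k$ and $\alpha_k\Omega_k$, with $W_k$ and $\Omega_k$ smooth. So
along any orbit $\alpha_k$ solves the linear equation
\begin{equation}\label{linear}
\alpha_k''+\tfrac12\Omega v\,\alpha_k'+C_k\alpha_k=0,\qquad
C_k=|\alpha'|^2-W_k+h\Omega_k .
\end{equation}
Hence $\alpha_k$ either vanishes identically or has only simple zeros.
While $h$ stays below a given bound, the simple zeros of $\alpha_k$ are
separated by at least a fixed time.

Take equal masses. On the curve $\alpha_2=\alpha_3$ we have
$$U=\frac5{\sqrt2}\Bigl(1-\frac{14}{15}\alpha_1^2+O(\alpha_1^4)\Bigr).$$
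At the two rest points over $(0,1,1)/\sqrt2$ we therefore have
$\Omega=\frac43$, $v^2=2U$ and $C_1=\frac{28}{15}\Omega U$. The
characteristic polynomial of (\ref{linear}) for $k=1$ has discriminant
$\Omega U(\frac23-\frac{112}{15})<0$. So {\it its roots are not real, and
their real part has the sign of $-v$}. This is the well-known spiraling at
the Euler rest points \cite{De}.

\subsection{Tight binaries.}\label{tight}
Define the {\it kite} $K_1$ by
$$K_1=\{\alpha:\ |\alpha_1|\le\min(\alpha_2,\alpha_3)\},$$
and define $K_2,K_3$ by permuting the labels. The kite $K_1$ is the part of
the lune $\alpha_2,\alpha_3\ge0$ on which $r_1$ is a longest side. The three
kites and the positive octant lie in the spherical triangle
$$T=\{\alpha:\ \alpha_1+\alpha_2\ge0,\ \alpha_2+\alpha_3\ge0,\
\alpha_3+\alpha_1\ge0\}.$$

\begin{lemma}\label{lem:tight}
There is a constant $H$, independent of the masses, such that:

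(a) $h<H$ from the first to the last of any six or more consecutive
syzygies of one type;

(b) an orbit with $\alpha\in K_1$ for all $\tau\in\mathbb R$ has
$\alpha_2>0$, $\alpha_3>0$ and $h<H$ for all $\tau$.
\end{lemma}

{\bf Proof.}
Suppose that $h_0=h(\tau_0)$ is large. Since $\Omega\le W/h$, the shape is
near a binary collision, say $\alpha_i=\alpha_j=0$. There $\Omega$ is
$\alpha_i^2+\alpha_j^2$ times a positive smooth function. Let $\omega$ be the
value of that function at the collision, and put
$s=\sqrt{2\omega h_0}\,(\tau-\tau_0)$. For $|s|\le4$ we have, uniformly as
$h_0\to\infty$,
$$h=h_0+O(1),\qquad \Omega v\to0,\qquad \Omega_i,\Omega_j\to2\omega .$$
In the time $s$, the coefficients of the equations (\ref{linear}) for
$\alpha_i$ and $\alpha_j$ thus tend to those of $u_{ss}+u=0$. So there is an
$H$ such that, if $h_0\ge H$, each of $\alpha_i,\alpha_j$ either vanishes
identically or has one or two zeros in each of the intervals $-4<s<0$ and
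$0<s<4$. The third coordinate has no zero there.

It follows that the three syzygies just after $\tau_0$ cannot all have the
same type, and neither can the three just before. This proves (a).

In (b), a zero of $\alpha_2$ could not be simple. It would force
$\alpha_2\equiv0$, and hence $\alpha\equiv(0,0,1)$, which contradicts
(\ref{energy}). So $\alpha_2>0$, and likewise $\alpha_3>0$. One of these two
coordinates is among $\alpha_i,\alpha_j$, so $h<H$.
QED

\section{Every stutter stays in its kite.}\label{kites}

The next two lemmas are sign arguments of the kind used for the figure eight
in \cite{CM} and \cite{FM}. The first reads the sign of a torque from the
ordering of the distances. A related preservation of that ordering, for
bodies released from rest, is proved in \cite{LOSQ}.

\begin{lemma}\label{lem:kite}
Let $\delta>0$. If the masses are close enough to $1$, then every arc which
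joins two consecutive syzygies of type 1, and has $\alpha_2,\alpha_3>0$,
lies within distance $\delta$ of $K_1$.
\end{lemma}

{\bf Proof.}
Consider the Jacobi vectors
$$a_3=q_1-q_2,\qquad w_3=q_3-\frac{m_1q_1+m_2q_2}{m_1+m_2},$$
and let $\chi_3\in[0,\pi]$ be the angle between them. Define
$a_2,w_2,\chi_2$ by exchanging the labels 2 and 3. Both angles vanish at the
ends of the arc and lie in $(0,\pi)$ in its interior. Note that
\begin{equation}\label{sides}
r_1^2-r_2^2=2a_3\cdot w_3+\frac{m_1-m_2}{m_1+m_2}|a_3|^2 .
\end{equation}

Consider an instant at which $\max(\chi_2,\chi_3)$ is greatest. We may
suppose that $\chi_3\ge\chi_2$ then, and that $a_3\wedge w_3>0$, where
$\wedge$ is the oriented area. Newton's equations give
$$\frac d{dt}(a_3\wedge\dot a_3)=m_3\,(r_2^{-3}-r_1^{-3})\,a_3\wedge w_3 .$$
The total angular momentum is a positive combination of $a_3\wedge\dot a_3$
and $w_3\wedge\dot w_3$. As it is zero, $\dot\chi_3$ is a negative multiple
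of $a_3\wedge\dot a_3$. At our instant $\dot\chi_3=0$ and $\ddot\chi_3\le0$,
and so $r_2\le r_1$.

Suppose that this greatest angle stays above a fixed number larger than
$\pi/2$, along a sequence of arcs whose masses tend to $1$. Then
(\ref{sides}) gives $|w_3|/|a_3|\to0$ at the chosen instants. So body 3
approaches the midpoint of the other two, and $\chi_2\to\pi$. Twice the area
of the triangle is
$$|a_2||w_2|\sin\chi_2=|a_3||w_3|\sin\chi_3,$$
so eventually $\sin\chi_2<\sin\chi_3$. Both angles are obtuse, so
$\chi_2>\chi_3$, a contradiction.

Thus $\chi_2,\chi_3\le\pi/2+o(1)$ on the whole arc as the masses tend to $1$.
By (\ref{sides}) and its analogue for $r_3$, we get
$l_1\ge\max(l_2,l_3)-o(1)$.
QED

\medskip
The second lemma uses the observation behind the splitting lemma of
\cite{FM}: if a line through one body has the other two on one side, then
that body accelerates towards that side. We choose the line so as to obtain a
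Riccati inequality. Riccati equations have been used to produce syzygies by
Tsygvintsev \cite{T1,T2}.

\begin{lemma}\label{lem:riccati}
Let the masses be equal. To each collision-free configuration with shape in
$K_1$ one can assign smoothly a unit vector $n$, with $n\cdot q_3>0$, which
turns with the configuration and does not depend on its size, so that
$\Lambda=(n\cdot\dot q_3)/(n\cdot q_3)$ satisfies
$$\dot\Lambda\le-\Lambda^2-R^{-3}$$
along every zero angular momentum solution with shape in $K_1$.
\end{lemma}

{\bf Proof.}
Write $a=q_1-q_2$, $w=q_3-\frac12(q_1+q_2)=\frac32q_3$, and
$w/a=\lambda e^{i\chi}$. The inequality $r_1\ge r_2$ says that
$|\chi|\le\pi/2$. Define $\lambda_0(\chi)>0$ and
$\theta(\chi)\in[-\pi/3,\pi/3]$ by
$$\tfrac12+\lambda_0e^{i\chi}=e^{i\theta}.$$
The inequality $r_1\ge r_3$ says that $\lambda\ge\lambda_0$. Take
$n=e^{i\theta/2}a/|a|$. Since $\theta$ lies between $0$ and $\chi$,
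\begin{align*}
n\cdot(q_3-q_1)&=|a|(\lambda-\lambda_0)\cos(\chi-\theta/2)\ge0,\\
n\cdot(q_3-q_2)&=n\cdot(q_3-q_1)+|a|\cos(\theta/2)>0 .
\end{align*}
The sum of these two numbers is $3n\cdot q_3$. Using
$r_2\le r_1\le\sqrt2\,R$ in Newton's equation, we find
\begin{equation}\label{pull}
n\cdot\ddot q_3\le-3r_1^{-3}\,n\cdot q_3\le-R^{-3}\,n\cdot q_3 .
\end{equation}

Put $f(\lambda)=\lambda^2/(\lambda^2+\frac34)$, and let
$\omega_a,\omega_w,\omega_n$ be the angular velocities of $a,w,n$. Zero
angular momentum reads $\frac12\omega_a+\frac23\lambda^2\omega_w=0$, so
$$\omega_a=-f(\lambda)\dot\chi,\qquad\omega_w=(1-f(\lambda))\dot\chi .$$
Also $\lambda_0^2=\frac54-\cos\theta$ and
$d\chi/d\theta=(1-\frac12\cos\theta)/\lambda_0^2=1/(2f(\lambda_0))$. Hence
$\omega_n=(f(\lambda_0)-f(\lambda))\dot\chi$, and $\omega_n\omega_w\le0$.
The lemma now follows from (\ref{pull}) and the identity
$$\dot\Lambda=-\Lambda^2+\frac{n\cdot\ddot q_3}{n\cdot q_3}
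+\omega_n\omega_w\frac{|q_3|^2}{(n\cdot q_3)^2}.$$
QED

\medskip
For equal masses, let $S$ be the union of all orbits which have
$\alpha\in K_1$ for all $\tau\in\mathbb R$. By lemma \ref{lem:tight}, $S$ is
compact and $\Omega$ has a positive lower bound on it.

\begin{lemma}\label{lem:invariant}
Every nonempty compact invariant set $L\subset S$ contains a rest point.
If $L$ contains no collision rest point, then $\rho=0$ and $v\ge\sqrt6$
on $L$.
\end{lemma}

{\bf Proof.}
The scale-invariant quantity $G=R^{3/2}\Lambda$ is a continuous function on
$S$, and it equals $v$ where $\alpha'=0$. Suppose that some orbit in $L$ has
$\rho>0$. Represent it by a solution with $E=-1$, so that $R=\rho<H$. By
lemma \ref{lem:riccati}, $\Lambda'\le-\Omega H^{-3/2}$, and so
$\Lambda\to-\infty$ as $\tau\to\infty$. As $G$ is bounded, $\rho\to0$. The
forward limit set of the orbit lies in $\{\rho=0,\ G\le0\}$. By section
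\ref{restpoints} it contains a rest point, and this must be a collision rest
point.

Otherwise $\rho=0$ on $L$. Each orbit in $L$ then tends to a rest point in
backward time, and $v$ is nondecreasing along it. If that rest point is an
ejection rest point, then $v\ge\sqrt6$ on the orbit.
QED

\section{Proof of theorem \ref{theo:main}}\label{proof}

We first show that an orbit passes near a collision rest point during the
first long block. By time reversal it passes near an ejection rest point
during the second. We then construct a barrier which rules out going from one
to the other with shape in $T$.

\subsection{A long block forces a fall}\label{fall}

\begin{proposition}\label{prop:fall}
Let $\gamma_n$ be orbits for masses tending to $(1,1,1)$. Suppose that
$\gamma_n$ has $n$ consecutive syzygies of type 1, the first at time $-u_n$
and the last at time $0$, with $\alpha_2,\alpha_3>0$ on $[-u_n,0]$, and that
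its next syzygy has another type. Suppose also that the distance from its
shape to $T$ tends to zero uniformly on $[0,d_n]$, where $d_n\to\infty$.
Then, along a subsequence, there are times $\tau_n\in[-u_n,0]$ such that
$\gamma_n(\tau_n)$ tends to a collision rest point.
\end{proposition}

{\bf Proof.}
For $n\ge6$ we have $h<H$ on $[-u_n,0]$, by lemma \ref{lem:tight}. So the
syzygies there are at least a fixed time $\tau_*$ apart, and $u_n\to\infty$.
Pass to a subsequence along which $\gamma_n$ converges, uniformly on bounded
intervals, to an orbit $\gamma$ of the equal mass problem. The shape of
$\gamma$ lies in $T$ at all times, by lemma \ref{lem:kite} and the hypothesis.

Let $L$ be the set of all subsequential limits of points $\gamma_n(\tau_n)$
with $\tau_n\to-\infty$ and $\tau_n+u_n\to\infty$. It is a nonempty compact
invariant subset of $S$, and it contains the backward limit set of $\gamma$.
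Suppose that $L$ contains no collision rest point. We derive a contradiction
in three steps.

{\it The orbit $\gamma$ comes from the Euler ejection rest point.}
By lemma \ref{lem:invariant}, $\rho=0$ and $v\ge\sqrt6$ on $L$. By the
definition of $L$, there is then a constant $\Theta$ such that $v>2$ on
$J_n=[-u_n+\Theta,-\Theta]$ for all large $n$. By (\ref{hprime}), $h$ is
nondecreasing on $J_n$, and
$$\int_{J_n}|\alpha'|^2\,d\tau\le H .$$
Among the middle third of the $n$ syzygies there is therefore one, at a time
$\sigma_n$, for which the integral of $|\alpha'|^2$ over
$[\sigma_n,\sigma_n+\tau_*]$ is at most $4H/n$. Any limit of these pieces of
orbit has constant shape in $K_1\cap\{\alpha_1=0\}$, which must be the Euler
shape. Thus $h(\gamma_n(\sigma_n))\to5/\sqrt2$. Since $\sigma_n\to-\infty$,
it follows that along $\gamma$, for $\tau\le-\Theta$, the function $h$ is
nondecreasing and at least $5/\sqrt2$. On the backward limit set of $\gamma$
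it is constant, so $\alpha'=0$ there by (\ref{hprime}). The only central
configuration in $K_1$ with $U\ge5/\sqrt2$ is the Euler shape. So $\gamma$
tends to the Euler ejection rest point as $\tau\to-\infty$.

{\it The orbit $\gamma$ is collinear.}
As $\tau\to-\infty$, the coefficients of equation (\ref{linear}) for
$\alpha_1$ tend to those of a damped oscillator, by section
\ref{linearEquation}. Take a positive definite quadratic form in
$(\alpha_1,\alpha_1')$ whose derivative along the limiting equation is
negative definite. For all sufficiently negative $\tau$ this form decays
along $\gamma$ at a uniform exponential rate. It is also bounded as
$\tau\to-\infty$, so it vanishes. Hence $\alpha_1\equiv0$ on $\gamma$.

{\it The block cannot end.}
Since $T\cap\{\alpha_1=0\}\subset K_1$, the orbit $\gamma$ lies in $S$. By
lemma \ref{lem:invariant} its forward limit set contains a rest point, which
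lies over the Euler shape. So there is an interval
$[\tau_1,\tau_2]\subset(0,\infty)$, as long as we please, on which $\gamma$
is as near to this rest point as we please. The characteristic roots there
are not real. For a suitable such interval and all large $n$, every solution
of equation (\ref{linear}) for $k=1$ along $\gamma_n$ therefore has a zero in
$[\tau_1,\tau_2]$. On the other hand $\alpha_2,\alpha_3>0$ on $\gamma$, and
hence on $\gamma_n([0,\tau_2])$ for large $n$. So the first syzygy of
$\gamma_n$ after time $0$ has type 1, contrary to hypothesis.
QED

\subsection{The barrier}\label{barrier}
Put
$$p=\alpha_1+\alpha_2+\alpha_3,\qquad
b=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1 ,$$
so that $p^2=1+2b$ and $|\nabla p|^2=2(1-b)$. On $T$ the three numbers
$\alpha_i+\alpha_j$ are nonnegative. Their sum is $2p$ and the sum of their
squares is $1+p^2$. Hence $p\ge1/\sqrt3$ and $-\frac13\le b\le1$ on $T$.
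Define
$$\Gamma=\min\Bigl\{1+2b,\ \frac{11}{12}+\frac83b\Bigr\},\qquad
g=\sqrt\Gamma,\qquad F=p'+gv .$$
On $T$ we have $\frac16\le g\le p$. At a rest point over $T$, the function
$F$ has the sign of $v$. The derivative $\Gamma_b$ equals $\frac83$ for
$b<\frac18$ and $2$ for $b>\frac18$. At $b=\frac18$ each statement below is
meant for both values, and so covers both one-sided derivatives of $F$.

In this subsection and the next, the masses are equal. For a function $\phi$
on the sphere write $\partial\phi=\nabla p\cdot\nabla\phi$. Equation
(\ref{shape}) gives
$$p''=-p|\alpha'|^2-\tfrac12\Omega vp'+\partial W-h\,\partial\Omega .$$
Suppose that $\rho=0$ and $F=0$. Then $p'=-gv$, $v'=\frac12|\alpha'|^2$ and
$W=\frac12|\alpha'|^2+\frac12\Omega v^2$. Substituting, we get
\begin{equation}\label{Fprime}
F'=-\tfrac12A|\alpha'|^2-\tfrac12Bv^2,
\end{equation}
where
$$A=2p-g-\partial\log W,\qquad
B=p\Gamma_b-g\Omega-\Omega\,\partial\log W+\partial\Omega .$$
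For $b<1$ put $\kappa=\Gamma/(2(1-b))$.

\begin{lemma}\label{lem:inequalities}
At every point of $T$ we have $A>0$. Moreover, either $B\ge0$, or else $b<1$
and $B+\kappa A>0$.
\end{lemma}

We prove this in the next subsection.

\begin{proposition}\label{prop:barrier}
For equal masses, $F'<0$ at every point where $\alpha\in T$, $\rho=0$ and
$F=0$.
\end{proposition}

{\bf Proof.}
At such a point $\alpha'\ne0$, for otherwise $v=0$ too, and (\ref{energy})
fails. So (\ref{Fprime}) is negative if $B\ge0$ or $v=0$. In the remaining
case, $p'=-gv$ gives $|\alpha'|^2\ge\kappa v^2$, and then
$F'\le-\frac12(B+\kappa A)v^2<0$.
QED

\subsection{Proof of lemma \ref{lem:inequalities}}\label{inequalities}
Put
$$c=\alpha_1\alpha_2\alpha_3,\qquad x=\sum\alpha_i^2\alpha_j^2,\qquad
y=\tfrac13-x,\qquad P=l_1l_2l_3=x-c^2 .$$
Then $0\le x\le\frac13$, $2pc=b^2-x$, and
$$\Omega=\frac{3P}{(1-x)^2},\qquad W=\frac{\sqrt6\,(1+x)}{(1-x)^{3/2}} .$$
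Writing $X=\partial x$, we find
\begin{equation}\label{AB}
A=2p-g-\frac{5+x}{2(1-x^2)}X,\qquad
B=p\Gamma_b-\frac{3\,(gP-\partial P+\eta X)}{(1-x)^2},
\end{equation}
where $\eta=(1-3x)P/(2(1-x^2))$. Note that $0\le\eta\le P\le\min l_k\le1$.

If $\phi$ is a homogeneous polynomial of degree $d$, then $\partial\phi$ is
the sum of its three partial derivatives minus $dp\phi$. So
$X=2pb-6c-4px$ and $\partial c=b-3pc$. Eliminating $c$ gives
\begin{align}
pX&=b(b+2)-(1+8b)x=(1+8b)y-(1-b)\bigl(b+\tfrac13\bigr),\label{X}\\
-p\,\partial P&=\tfrac16+\tfrac13b+b^3-\tfrac32b^4-b(7+3b)y-\tfrac32y^2 .
\label{dP}
\end{align}
Schur's inequality for the three numbers $\alpha_k^2$ reads $1+9c^2\ge4x$.
It gives
\begin{equation}\label{schur}
P\le\tfrac8{27}-\tfrac59y,\qquad \Omega\le2 .
\end{equation}
Finally, $pb-c=\prod(\alpha_i+\alpha_j)\ge0$ on $T$. Multiplied by $2p$, this
says
\begin{equation}\label{ybound}
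y\le3\bigl(b+\tfrac13\bigr)^2 .
\end{equation}

\medskip
{\it Case 1: $c>0$ or $X>0$.} We show that $B\ge0$ and $A>0$.

At a point of $T$ at most one coordinate is negative, so if $c>0$ then all
three are positive. If $b\le0$, then (\ref{X}) is nonpositive at $x=0$ and at
$x=\frac13$, so $X\le0$. Thus $b>0$ throughout this case.

If $c>0$, put
$e_k=2\alpha_i\alpha_j(\alpha_i+\alpha_j)(\alpha_i-\alpha_j)^2\ge0$. From
$\partial(\alpha_i^2)=2\sum_j\alpha_i\alpha_j(\alpha_j-\alpha_i)$ we get
$X=\sum e_k$ and $\partial P=\sum l_ke_k\ge\eta X$. If $c\le0<X$, then
$\partial P=X-2c(b-3pc)\ge X\ge\eta X$. Either way
$$B\ge p\Gamma_b-g\Omega\ge2p-2g\ge0 .$$

Since $g\le p$, formulas (\ref{AB}) and (\ref{X}) give $2(1-x^2)pA\ge\Phi$,
where
$$\Phi=2-6b-5b^2+(5+38b-b^2)x+(4b-1)x^2 .$$
For $0<b\le\frac14$ we have $\Phi\ge2-6b-5b^2>0$. For $\frac14\le b\le1$ we
drop the last term and bound $x$ from below by means of the identity
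$$2\,(27x-5b^2-5b+1)=\sum(\alpha_i-\alpha_j)^2(6\alpha_k-p)^2\ge0 .$$
The result is
$$27\Phi\ge49-175b+81b^2+185b^3-5b^4\ge49-175b+81b^2+180b^3 .$$
The last cubic is convex for $b\ge0$. It lies above its tangent line at
$b=\frac49$, which is $\frac{113}{81}+\frac{11}3b$. So $A>0$.

\medskip
{\it Case 2: $c\le0$ and $X\le0$.} Here $A\ge p>0$ by (\ref{AB}). Some
coordinate is nonpositive, so $p\le\sqrt2$ and $b\le\frac12$. We show that
$B+\kappa A>0$.

Put $\mu=\frac12(p^2+\Gamma)$, so that $pg\le\mu$. We have $\eta X\le0$, and
$$\frac{(5+x)(1-x)^2}{2(1-x^2)}\ge\frac43\qquad
\hbox{for }0\le x\le\tfrac13 .$$
Therefore (\ref{AB}) gives
$$p(1-x)^2(B+\kappa A)\ge
(1-x)^2p^2(\Gamma_b+\kappa)-\tfrac43\kappa\,pX-3\mu P+3p\,\partial P .$$
Now use $(1-x)^2\ge\frac49+\frac43y$, together with (\ref{X}), (\ref{dP}) and
(\ref{schur}), and drop the positive term in $y^2$. The right-hand side is at
least $\Psi_0+\Psi_1y$, where
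\begin{align*}
\Psi_0&=\tfrac49p^2(\Gamma_b+\kappa)+\tfrac23\Gamma\bigl(b+\tfrac13\bigr)
-\tfrac89\mu-\tfrac12-b-3b^3+\tfrac92b^4,\\
\Psi_1&=\tfrac43p^2\Gamma_b+\tfrac53\mu+b\,(21+9b-8\kappa).
\end{align*}
These two functions depend only on $b$.

For $\frac18\le b\le\frac12$ and $\Gamma_b=2$, we have $\Gamma=\mu=p^2$ and
$\kappa\ge p^2/2$. Also $3b-\frac92b^2\le\frac12$. Hence
$$\Psi_0\ge p^2\bigl(\tfrac{10}9b-\tfrac1{18}\bigr)-\tfrac12b^2
\ge\tfrac23b-\tfrac12b^2>0 .$$
For $-\frac13\le b\le\frac18$ and $\Gamma_b=\frac83$, we have
$\mu=\frac{23}{24}+\frac73b$ and $\kappa\ge\frac38\Gamma$. Hence
\begin{equation}\label{psi0}
\Psi_0\ge\bigl(\tfrac{41}{216}+\tfrac54b+\tfrac83b^2\bigr)-3b^3+\tfrac92b^4 .
\end{equation}
The quadratic in parentheses is at least
$\frac{41}{216}-\frac{75}{512}>0.043$, while $3b^3<0.006$. So $\Psi_0>0$ for
all $b\in[-\frac13,\frac12]$.

For $0\le b\le\frac12$ we have $\kappa\le2$, and so $\Psi_1\ge0$. For $b\le0$
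we drop the term $-8b\kappa$ and use $9b^2\ge-3b-\frac14$ to get
$$\Psi_1\ge\tfrac{371}{72}+32b+9b^2\ge29\bigl(b+\tfrac16\bigr).$$
This settles $b\ge-\frac16$. For $b\le-\frac16$ put
$u=b+\frac13\in[0,\frac16]$. By (\ref{ybound}),
$$\Psi_1y\ge-87u^2\bigl(\tfrac16-u\bigr)\ge-\tfrac{87}{1458}>-0.06 ,$$
whereas (\ref{psi0}) gives $\Psi_0>0.043+\frac5{288}>0.06$. So
$\Psi_0+\Psi_1y>0$ here as well.
QED

\subsection{No return}\label{noReturn}
We now allow nearly equal masses and small positive $\rho$, keeping the same
function $F$. The set on which $\alpha$ is near $T$, $\rho\le1$ and $F=0$ is
bounded, since $|v|=|p'|/g$ there. Recall also that $W\ge\sqrt6$ and
$\Omega\le2$ for equal masses. By compactness, proposition
\ref{prop:barrier} and (\ref{radial}), we can fix $\delta>0$ with the
following property. Whenever $|m_i-1|\le\delta$, $\rho\le\delta$, and
$\alpha$ is within $\delta$ of $T$, we have $p>0$, $g\ge\frac17$,
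$\Omega\le3$, and
\begin{equation}\label{robust}
F'<0\ \hbox{ if }F=0,\qquad v'\ge1\ \hbox{ if }|v|\le1 .
\end{equation}

\begin{proposition}\label{prop:trap}
Let $|m_i-1|\le\delta$, and consider an orbit whose shape is within $\delta$
of $T$ on $[\tau_0,\tau_1]$. If $F<0$, $v<0$ and $\rho\le e^{-42}\delta$ at
time $\tau_0$, then $F<0$ and $\rho<\delta$ on $[\tau_0,\tau_1]$.
\end{proposition}

{\bf Proof.}
Otherwise let $\tau^*$ be the first time at which $F=0$ or $\rho=\delta$. By
(\ref{robust}), $v$ changes sign at most once on $[\tau_0,\tau^*]$. While
$v\le0$, the quantity $\rho$ does not increase. Afterwards $F\le0$ gives
$$\rho'=\Omega v\rho\le-21p'\rho .$$
As $0<p<2$, it follows that $\rho(\tau^*)<\delta$. So $F$ reaches zero from
below at $\tau^*$, which contradicts (\ref{robust}).
QED

\subsection{Conclusion}\label{conclusion}
Suppose that theorem \ref{theo:main} is false. Then there are orbits
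$\gamma_n$, for masses tending to $(1,1,1)$, each having two blocks of length
at least $n$ with only even blocks, or none, between them. Relabel so that the
first long block has type 1. Choose the signs of the $\alpha_k$ so that the
shape enters the positive octant at the end of that block.

During a block of type $k$ which is entered from the positive octant, the
other two coordinates stay positive. By lemma \ref{lem:kite} the shape stays
within $o(1)$ of $K_k$. If the block is even, the shape returns to the
positive octant at its end. The first long block likewise stays within $o(1)$
of $K_1$. So the shape is within $o(1)$ of $T$ throughout the two long blocks
and the time between them.

Each long block lasts a time which tends to infinity. Proposition
\ref{prop:fall} thus applies to the first block and, after time reversal and
relabeling, to the second. Along a subsequence we obtain times
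$\tau_n<\tilde\tau_n$ such that $\gamma_n(\tau_n)$ tends to a collision rest
point and $\gamma_n(\tilde\tau_n)$ tends to an ejection rest point. For large
$n$ the hypotheses of proposition \ref{prop:trap} hold on
$[\tau_n,\tilde\tau_n]$, and yet $F>0$ at $\tilde\tau_n$. This contradiction
proves theorem \ref{theo:main}.

The finite word $1^N2^N$ and its periodic repetition answer the three
questions. At most $(3^{2N}-1)^j$ words of length $2Nj$ avoid $1^N2^N$. This
proves corollary \ref{cor:main}.

\section{Other forbidden words}\label{otherWords}

The second long block served to keep the shape near $T$ for a long time, and
to bring the orbit back out from triple collision. A long string of even
blocks also leads to a contradiction. For example, the word $1^N(2233)^N$ is
forbidden.

\begin{theorem}\label{theo:even}
The constants $N$ and $\epsilon$ can be chosen so that, for the solutions of
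theorem \ref{theo:main}, no block of length at least $N$ is immediately
followed, or immediately preceded, by $N$ consecutive blocks of even length.
\end{theorem}

{\bf Proof.}
Suppose not. After time reversal and relabeling if necessary, there are
orbits $\gamma_n$, for masses tending to $(1,1,1)$, with a block of type 1 and
length at least $n$ ending at time $0$, followed by $n$ even blocks ending at
time $d_n$. As in section \ref{conclusion}, we may take the shape to be within
$o(1)$ of $T$ during all these blocks. Since $h(0)<H$ and $\sqrt h$ is
uniformly Lipschitz, the number of syzygies in any fixed time interval is
bounded independently of $n$. So $d_n\to\infty$. By propositions
\ref{prop:fall} and \ref{prop:trap}, along a subsequence we have $F<0$ and
$\rho<\delta$ on $[0,d_n]$.

If $v\ge-1$ at some time, then by (\ref{robust}) we have $v\ge1$ from two time
units later until $d_n$. During that period $p'\le-\frac17$, so it lasts at
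most $7\sqrt3<13$. Hence $v<-1$ on $[0,d_n-15]$. By (\ref{hprime}), $h$ does
not increase there, and
$$\int_0^{d_n-15}|\alpha'|^2\,d\tau\le2H .$$
In particular $h$, and with it the number of syzygies per unit time, is
bounded on $[0,d_n]$ independently of $n$.

There are $n$ pairs of consecutive syzygies of different types, at times
$\sigma<\tilde\sigma$ in $[0,d_n]$. The intervals $[\sigma,\tilde\sigma+1]$
have bounded overlap, and all but boundedly many lie in $[0,d_n-15]$. So we
can choose one pair $\sigma_n<\tilde\sigma_n$ for each $n$ such that
$$\int_{\sigma_n}^{\tilde\sigma_n+1}|\alpha'|^2\,d\tau\to0 .$$
By section \ref{restpoints}, every limit of shapes taken at times in
$[\sigma_n,\tilde\sigma_n]$ is a central configuration. These are finite in
number, so along a subsequence the whole arcs converge to one of them. It has
two vanishing coordinates, one for each end of the arc. But such a point is a
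binary collision and not a central configuration.
QED

\end{document}
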